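\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\oH}{\overline H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Aff}{Aff}
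\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title[Hurwitz curves with Baumslag--Solitar groups]
{Resonant points, pencils, and the minimal degree of Hurwitz curves with Baumslag--Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for every $k\ge1$, the smallest degree of a Hurwitz curve whose
affine complement has fundamental group $\BS(k,k+1)\times\Z$ is exactly $9$.
For the non-Hopfian group $\BS(2,3)\times\Z$ this answers a question of Suciu,
who had placed the minimum between $4$ and $12$. The upper bound comes from an
explicit braid monodromy factorization, given by one formula for all $k$. The
lower bound allows arbitrary singularities and uses only the maximal metabelian
quotient of the group. It is proved by studying the action of the group on the
affine line, and its reductions modulo primes, by means of pseudoholomorphic
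pencils and cyclic branched coverings.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{The minimal degree problem}
Fix a pencil of lines in $\CP^2$. Moishezon \cite{Moishezon} extended braid
monodromy from algebraic curves to a larger class of surfaces, now called
Hurwitz curves, which need only behave like algebraic curves in relation to this
pencil (\S\ref{subsec:hurwitz}). We write $\oH\subset\CP^2$ for such a curve and
$H\subset\C^2$ for its part off a generic line of the pencil.

Let $\BS(k,k+1)=\la a,t\mid t^{-1}a^kt=a^{k+1}\ra$, a group that is non-Hopfian
for $k\ge2$ \cite{BS}. Using a realization theorem of Kulikov \cite{Kulikov},
Kulikova \cite{Kulikova} showed that $\BS(2,3)\times\Z$ occurs as
$\pi_1(\C^2\setminus H)$. Suciu \cite{Suciu} computed that this method gives
degree $768$, and realized $\BS(k,k+1)\times\Z$ in degree $12$ for $k=1,2$. He
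also proved that every realization has degree at least $4$, and asked for the
minimum when $k=2$ \cite[Question~11.1]{Suciu}. We determine it for all $k$.

\begin{theoremx}\label{thm:main}
For every $k\ge1$, the smallest degree of a Hurwitz curve with
$\pi_1(\C^2\setminus H)\cong\BS(k,k+1)\times\Z$ is $9$.
\end{theoremx}

\subsection{Explicit curves of degree nine}\label{subsec:intro-explicit}
Let $\sigma_i$ be the standard generators of the braid group $\Br_9$, and put
\[
\theta_j=(\sigma_{3j-2}\sigma_{3j-1})^3,\qquad
c_i=\sigma_{i+2}^{-1}\sigma_{i+1}^{-1}\,\sigma_i\,\sigma_{i+1}\sigma_{i+2}.
\]
With dots separating the factors, consider the factorizations
\[
r_1=\theta_2\cdot c_3\cdot c_2\cdot c_1,\qquad
r_2=\theta_3\cdot c_6\cdot c_5\cdot c_4,\qquad
s=\theta_1\cdot\theta_2\cdot r_1\cdot r_1 .
\]
We write $\lambda(b)s$ for the result of replacing each factor $u$ of $s$ by
$bub^{-1}$.

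\begin{theoremx}\label{thm:explicit}
For $k\ge1$ put $g_k=\sigma_4^{-1}(\sigma_2\sigma_3)^{-3k}$,
$b_k=g_k\sigma_1g_k^{-1}$, and
\[
T_k=\lambda(b_k)s\cdot\theta_3\cdot r_2\cdot r_1\cdot r_1\cdot r_2 .
\]
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item\label{e1} $T_k$ is the braid monodromy factorization of a Hurwitz curve
$\oH_k$ of degree $9$.
\item\label{e2} $\pi_1(\C^2\setminus H_k)\cong\BS(k,k+1)\times\Z$ and
$\pi_1(\CP^2\setminus\oH_k)\cong\BS(k,k+1)\times\Z/3$.
\item\label{e3} $\oH_k$ consists of an irreducible sextic with nine nodes and a
smooth cubic through the nodes. Its only singularities are these nine ordinary
triple points.
\end{enumerate}
\end{theoremx}

These groups are not quasi-projective \cite[\S1.5]{Suciu}, so no $\oH_k$ is
isotopic to an algebraic curve. The device of conjugating part of a
factorization by a band is taken from \cite{Kulikov,Suciu}; its geometric
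counterpart is the braiding of \cite{ADK}. Here it is applied to a cable of the
full twist on three strings instead of an iterated doubling. The bands $b_k$
replace the two bands found by computer in \cite{Suciu}.

\subsection{Curves of degree at most eight}
Most of the paper is devoted to the lower bound. Let $M_k$ be the quotient of
$\BS(k,k+1)$ by its second derived subgroup.

\begin{theoremx}\label{thm:lower}
Let $\oH$ be a Hurwitz curve and $\pi=\pi_1(\CP^2\setminus\oH)$. If
$\pi/\pi''\cong M_k\times\Z/\nu$ for some $k,\nu\ge1$, then $\deg\oH\ge9$.
\end{theoremx}

The bound in \cite{Suciu} rests on an isotopy classification in degree $3$.
Isotopy to an algebraic curve is also known for smooth curves of degree at most
$17$ \cite{ST}, for rational cuspidal curves of degree at most $7$ \cite{GS,GK},
and, by a recent preprint, for all positive nodal curves \cite{LLS}. These
results do not cover the reducible curves with arbitrary singularities that we
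have to exclude, and we make no attempt to classify such curves.

Instead we use the action of $M_k$ on the affine line. Call a point of $\oH$
\emph{resonant} if its local fundamental group has non-abelian image in $M_k$.
We show that a resonant point exists, and project from it. Modulo a suitable
prime $p$, the linear part of the action has order $4$ or $2$, so the action
gives a cohomology class twisted by a character of finite order. The hypothesis
on $\pi$ forbids such a class in characteristic zero. In most cases, however, the
monodromy of the projection acts through a finite group of order prime to $p$,
and then the class lifts. The exceptions have components of degrees $(4,4)$,
$(7,1)$ or $(6,2)$. They are treated with the modular group, with pencils of
conics, and with the bound of Bauer and Li for symplectic $4$-manifolds with
torsion canonical class.

The closest precedent we know for this use of finite fields and of the modular
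group is Degtyarev's work on algebraic trigonal curves \cite{Deg1,Deg2}. The
argument with conics is in the spirit of Nori \cite{Nori}.

\subsection*{Organization}
Section~\ref{sec:prelim} collects the results we quote, and
Section~\ref{sec:explicit} proves Theorem~\ref{thm:explicit}.
Sections~\ref{sec:affine} and~\ref{sec:global} describe resonant points and
prove that they exist. Sections~\ref{sec:lines} and~\ref{sec:conics} contain the
obstructions, which are assembled in Section~\ref{sec:proof} into proofs of
Theorems~\ref{thm:lower} and~\ref{thm:main}. Two questions are raised in
Section~\ref{sec:questions}.

\section{Braids, Hurwitz curves, and pseudoholomorphic curves}\label{sec:prelim}

We first fix conventions for braids and Hurwitz curves, which agree with those
of \cite{Kulikov,Suciu}. We then list the facts from symplectic topology used in
the lower bound.

\subsection{Factorizations}\label{subsec:fact}
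The braid group $\Br_m$ acts on the left on the free group
$F_m=\la x_1,\dots,x_m\ra$: the generator $\sigma_i$ sends $x_i$ to
$x_ix_{i+1}x_i^{-1}$ and $x_{i+1}$ to $x_i$, and fixes the other $x_j$. The full
twist $\Delta_m^2$ acts by $x\mapsto l_mxl_m^{-1}$, where $l_m=x_1\cdots x_m$.

For a factorization $s$, that is, a finite sequence of braids, let $N(s)$ be the
normal closure of the elements $x^{-1}u(x)$, with $x\in F_m$ and $u$ a factor of
$s$. Put $G(s)=F_m/N(s)$. Then $N(\lambda(b)s)=b(N(s))$. A \emph{band} is a braid
$b=g\sigma_ig^{-1}$, and for a band $N(b)=\nc{g(x_i)^{-1}g(x_{i+1})}$.

\subsection{Hurwitz curves}\label{subsec:hurwitz}
A \emph{Hurwitz curve} $\oH$ is a smooth image in $\CP^2$ of a closed oriented
surface, missing the center of the pencil, with a finite subset $Z$ that has two
properties. Off $Z$, the surface is embedded and positively transverse to the
lines of the pencil. Near $Z$, it is a complex-analytic curve with the complex
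orientation. Its degree is its intersection number with a line. The following is
proved in \cite[\S\S5--6]{Kulikov}; see also \cite[Prop.~1.1, \S2.3]{Suciu}.

\begin{theorem}\label{thm:zvk}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{z1} Let $\oH$ have degree $m$ and components of degrees
$d_1,\dots,d_r$, and put $G=\pi_1(\C^2\setminus H)$. The product $l_m$ of the
meridians in a generic line is central in $G$, and
$\pi_1(\CP^2\setminus\oH)=G/\la l_m\ra$. The meridians of the components form a
basis of $H_1(G)\cong\Z^r$, in which $l_m$ is $(d_1,\dots,d_r)$.
\item\label{z2} A factorization $s$ of $\Delta_m^2$ into conjugates of
$\sigma_1$ and of $\Delta_3^2$ is the braid monodromy factorization of a Hurwitz
curve of degree $m$. The two kinds of factors correspond to its simple
tangencies and its ordinary triple points, and
$\pi_1(\C^2\setminus H)\cong G(s)$, the $x_j$ being meridians.
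\end{enumerate}
\end{theorem}

\subsection{Pseudoholomorphic curves}\label{subsec:J}
The complement of the center of the pencil is the total space of a line bundle
over $\CP^1$. Multiplication by a small $\varepsilon>0$ in this bundle is a
projective transformation. It keeps $\oH$ analytic near $Z$, and elsewhere it
brings the tangent planes of $\oH$ uniformly close to complex lines. So, as is
well known, we may assume that $\oH$ is $J$-holomorphic for an almost complex
structure $J$ that is tamed by the Fubini--Study form and is standard near $Z$.
If we blow up points of $Z$, or points infinitely near them, $J$ lifts, and it is
tamed by a K\"ahler form of the blow-up.

We use Gromov compactness, positivity of intersections and the adjunction
formula freely \cite{Gromov,MS}, together with the following results.
\begin{enumerate}[label=(J\arabic*),itemsep=2pt]
\item\label{J1} Two points of $\CP^2$ lie on a unique $J$-line \cite{Gromov}.
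Hence an irreducible $J$-curve of degree $d\ge2$ has multiplicity at most $d-1$
at each point.
\item\label{J2} An embedded $J$-sphere of square $0$ has a neighborhood smoothly
fibered by $J$-spheres \cite{Wendl}.
\item\label{J3} Near any point, a finite union of $J$-curves is
complex analytic in suitable $C^1$ coordinates \cite{MW}. Blowing up in such
coordinates, we can resolve it to a configuration with positive normal
crossings.
\item\label{J4} A smooth symplectic curve of degree at most $17$ in $\CP^2$ is
isotopic to an algebraic curve \cite{ST}. The same holds, equisingularly, for an
irreducible cubic with a node \cite{Barraud} or a cusp \cite{GS}. In all these
cases the complement therefore has cyclic fundamental group.
\item\label{J5} A cyclic covering of a closed symplectic $4$-manifold, branched
along a smooth symplectic surface, is symplectic. Its ramification surface is
symplectic, and its canonical class is given by the usual ramification formula;
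see \cite{Gompf}.
\item\label{J6} A closed connected symplectic $4$-manifold with torsion
canonical class has Euler characteristic at most $24$ \cite{Bauer,Li}.
\end{enumerate}

\subsection{Pencils of lines and conics}
The next lemma is standard. We include a proof because $J$ is not generic. Here
$h$ is the class of a line and the $e_i$ are the total exceptional classes.

\begin{lemma}\label{lem:pencil}
Let $X$ be obtained from $\CP^2$ by one or by four blow-ups over $Z$, and put
$f=h-e_1$ or $f=2h-e_1-e_2-e_3-e_4$, respectively. Let $D$ be the total
transform of $\oH$. Suppose that $f$ is represented by a connected $J$-curve
$F_0=\sum n_iC_i$, $n_i>0$, with $f\cdot C_i=0$ for all $i$.

Then there is a finite union $\Sigma$ of $J$-curves, empty in the first case,
such that $X\setminus\Sigma$ is a bundle over a connected surface, with fibers
$J$-spheres of class $f$. Off a closed discrete subset of the base, the fibers
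meet $D$ transversally at smooth points; we call these fibers \emph{generic} and
the others \emph{special}. Every neighborhood of $F_0$ contains a generic fiber.
If $F$ is generic, the image of $\pi_1(F\setminus D)$ in $\pi_1(X\setminus D)$ is
normal.
\end{lemma}

\begin{proof}
Every irreducible $J$-curve $C$ has $f\cdot C\ge0$, with strict inequality if
$C$ meets $F_0$ and is not one of its components. The genus zero Gromov--Witten
invariant of $f$ with one point constraint is $1$, as one sees by deforming to
the complex blow-up at general points. So a rational stable $J$-curve of class
$f$ passes through each point of $X$. Since $f^2=0$, its components $C$ satisfy
$f\cdot C=0$.

As $b_+(X)=1$ and $f$ is primitive, either $C^2<0$, or $C$ has class $f$ and is
the whole curve. By compactness there are finitely many classes, hence finitely
many curves, of the first kind; let $\Sigma$ be their union. In the first case
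$f^\perp=\Z f$, so $\Sigma$ is empty. Curves of the second kind are embedded by
adjunction, and are disjoint from each other and from $\Sigma$. By \ref{J2} they
fiber the connected manifold $X\setminus\Sigma$.

On the normalization of a non-vertical component of $D\setminus\Sigma$, the
projection is proper, with finite fibers and positive local degrees. It is thus
a branched covering, and the special fibers form a closed discrete set. A limit
of generic fibers through points tending to $F_0$ is connected and meets $F_0$,
so it lies in $F_0$ by the first sentence of the proof. Finally, the punctured
generic fibers form a fiber bundle, whose fundamental group maps onto
$\pi_1(X\setminus D)$. This gives normality.
\end{proof}

\section{An explicit factorization of degree nine}\label{sec:explicit}

In this section we prove Theorem~\ref{thm:explicit}, in the notation of
\S\ref{subsec:intro-explicit}. We compute the product of $T_k$, then its group,
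then the components of the curve.

\subsection{The product}
Put $\delta_i=\sigma_i\sigma_{i+1}\sigma_{i+2}$. The braids
$\kappa_1=\delta_3\delta_2\delta_1$ and $\kappa_2=\delta_6\delta_5\delta_4$ arise
from $\sigma_1,\sigma_2\in\Br_3$ by replacing each string with three parallel
strings. Since $\delta_i\sigma_j=\sigma_{j+1}\delta_i$ for $j=i,i+1$,
\[
c_3c_2c_1=\sigma_5^{-1}\sigma_4^{-1}\delta_3\,
\sigma_4^{-1}\sigma_3^{-1}\delta_2\,\sigma_3^{-1}\sigma_2^{-1}\delta_1
=(\sigma_5^{-1}\sigma_4^{-1})^3\delta_3\delta_2\delta_1=\theta_2^{-1}\kappa_1 .
\]
So $r_1$ has product $\kappa_1$, and likewise $r_2$ has product $\kappa_2$.
Cabling the identities $\Delta_2^2=\sigma_1^2$ and
$\Delta_3^2=\sigma_1^2\,\sigma_2\sigma_1^2\sigma_2$ gives
\[
\Delta_6^2=\theta_1\theta_2\kappa_1^2,\qquad
\Delta_9^2=\Delta_6^2\,\theta_3\,\kappa_2\kappa_1^2\kappa_2 .
\]
Thus $s$ has product $\Delta_6^2$, which commutes with $b_k\in\Br_6$, and $T_k$
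has product $\Delta_9^2$. Its factors are $9$ conjugates of $\Delta_3^2$ and $18$
bands. Part~\ref{e1} follows from Theorem~\ref{thm:zvk}.

\subsection{The group}
The band $c_i$ imposes the relation $x_i=x_{i+3}$. The factor $\theta_j$ makes
$x_{3j-2}x_{3j-1}x_{3j}$ commute with each of its three letters. Hence $r_1$ and
$s$ define the same normal subgroup $N$ of $F_6$, and
\[
F_6/N=F(t,a)\times\la z\ra,\qquad
x_1=x_4=t,\quad x_2=x_5=ta,\quad x_3=x_6=(t^2a)^{-1}z .
\]
The factors $\theta_3$ and $r_2$ only eliminate $x_7,x_8,x_9$. Therefore
$G(T_k)=F_6/N\,b_k(N)$.

Put $y_j=g_k(x_j)$ and $u=x_2x_3x_5$. The braid $(\sigma_2\sigma_3)^3$ conjugates
$x_2,x_3,x_4$ by $x_2x_3x_4$, and $\sigma_4^{-1}(x_4)=x_5$. So
\[
y_1=x_1,\qquad y_2=u^{-k}x_2u^k,\qquad y_4=u^{-k}x_5u^k .
\]
We now argue as in \cite[Lem.~6.4]{Suciu}. Since $b_k$ acts trivially modulo
$\nc{y_1^{-1}y_2}$, we have $b_k(N)\subseteq N\nc{y_1^{-1}y_2}$. On the other
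hand $y_4^{-1}y_2\in N$, while $b_k(y_2)=y_1$ and $b_k(y_4)=y_4$. So
$y_4^{-1}y_1\in b_k(N)$, and hence $N\,b_k(N)=N\nc{y_1^{-1}y_2}$.

In $F_6/N$ we have $u=az$. The relation $y_1=y_2$ thus reads
$t=a^{-k}(ta)a^k$, that is, $t^{-1}a^kt=a^{k+1}$. As $l_9=z^3$, this proves
\ref{e2}.

\subsection{The components}
In $H_1$, the six meridians $x_j$ with $3\nmid j$ have one class and the other
three have another. So there are two components, of degrees $6$ and $3$. The
local meridians at a triple point are $x_{3j-2},x_{3j-1},x_{3j}$, or their images
under $b_k$, which are the same elements of $G(T_k)$. Hence two branches belong
to the sextic and one to the cubic. This proves \ref{e3}.\qed

\begin{remark}\label{rem:3d}
For $j\ge3$ put $r_j=\theta_{j+1}\cdot c_{3j}\cdot c_{3j-1}\cdot c_{3j-2}$. Append
to $T_k$ the factorizations $\theta_{j+1}\cdot r_j\cdots r_1\cdot r_1\cdots r_j$
for $j=3,\dots,d-1$. The same computation shows that the result realizes
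$\BS(k,k+1)\times\Z$ in degree $3d$, for any $d\ge3$.
\end{remark}

\section{The affine representation and resonant points}\label{sec:affine}

From here until the end of the proof of Theorem~\ref{thm:lower}, we suppose for
a contradiction that $\oH$ is a Hurwitz curve of degree at most $8$ such that
\[
\pi/\pi''\cong M_k\times\Z/\nu,\qquad\text{where }\pi=\pi_1(U),\quad
U=\CP^2\setminus\oH .
\]
We fix $J$ as in \S\ref{subsec:J}. This section introduces the affine action of
$\pi$ and studies it near the singular points.

\subsection{Weights and reductions}
For a field $K$, an element of $\Aff(K)$ is a \emph{translation} if its linear
part is $1$, and a \emph{dilation} otherwise. A dilation has a unique fixed
point, and its centralizer is the stabilizer of that point, which is abelian.
Two consequences will be used often:
\begin{enumerate}[label=(A\arabic*),itemsep=1pt]
\item\label{A1} a translation that commutes with a dilation is trivial;
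\item\label{A2} a subgroup of $\Aff(K)$ is abelian if it has an abelian normal
subgroup containing a dilation.
\end{enumerate}
Homomorphisms to $\Aff(K)$ with linear part $\chi$ are the $1$-cocycles with
coefficients in $K_\chi$. The coboundaries are those with a fixed point.

Put $R=\Z[1/k(k+1)]$ and $\tau=k/(k+1)$. The group $M_k$ is the group of maps
$x\mapsto\tau^jx+c$ with $j\in\Z$ and $c\in R$, where $a$ acts by $x\mapsto x+1$
and $t$ by $x\mapsto\tau x$. We obtain a homomorphism
\[
\rho\colon\pi\twoheadrightarrow M_k\subset\Aff(\Q).
\]
Its linear part is $\tau^w$ for an epimorphism $w\colon\pi\to\Z$, which we call
the \emph{weight}.

Since $b_1(\pi)=1$, Theorem~\ref{thm:zvk} shows that $\oH$ has two components
$A$ and $B$, say of degrees $d_A\ge d_B$. Their meridians $x_A,x_B$ generate
$H_1(\pi)$ and satisfy $d_Aw(x_A)+d_Bw(x_B)=0$. After replacing $(\tau,w)$ by
$(\tau^{-1},-w)$ if necessary,
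\begin{equation}\label{eq:weights}
w(x_A)=\alpha,\quad w(x_B)=-\beta,\qquad\text{where }
(\alpha,\beta)=\frac{(d_B,d_A)}{\gcd(d_A,d_B)} .
\end{equation}

\begin{lemma}\label{lem:primes}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{p1} For each prime $p\nmid k(k+1)$, the reduction
$\rho_p\colon\pi\to\Aff(\F_p)$ has non-abelian image. For $n=2,3,4$ there is such
a prime $p_n$ for which $\tau$ has order $n$ in $\F_{p_n}^*$. In particular
$p_2\ge3$ and $p_4\ge5$.
\item\label{p2} If $K$ has characteristic zero and $\zeta\in K\setminus\{1\}$ is
a root of unity, then $H^1(\pi;K_{\zeta^w})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{p1} The element $\tau-1$ is a unit of $R$, so the image of $\rho_p$ contains
a dilation as well as $x\mapsto x+1$. Let $p_2,p_3,p_4$ be prime factors of
$2k+1$, $3k^2+3k+1$ and $2k^2+2k+1$, respectively. Then $p_n\nmid nk(k+1)$, and
$\tau$ is a root of the $n$-th cyclotomic polynomial modulo $p_n$.

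\ref{p2} A homomorphism $\pi\to\Aff(K)$ with linear part $\zeta^w$ factors
through $M_k\times\Z/\nu$. It maps $\Z/\nu$ to translations, hence trivially. It
maps $a$ to a translation by some $c$ with $(k\zeta^{\pm1}-k-1)c=0$, so $c=0$.
The image is thus generated by one dilation, and has a fixed point.
\end{proof}

\subsection{Trees of spheres}
Consider a configuration of curves with positive normal crossings, and a tree
$T$ of spheres in it. Remove the configuration from a regular neighborhood of
$T$. By Mumford \cite{Mumford}, the fundamental group of what remains is
generated by meridians $x_C$, one for each sphere of $T$ and one for each branch
crossing $T$, and these satisfy
\begin{equation}\label{eq:mumford}
[x_C,x_{C'}]=1\quad(C\sim C'),\qquad
\prod_{C'\sim C}x_{C'}=x_C^{-C\cdot C}\quad(C\subset T).
\end{equation}
Here $\sim$ denotes adjacency, and the product is taken in a suitable order.

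Given a homomorphism $\varphi$ from the group of the complement of the
configuration to $\Aff(K)$, call a component \emph{parabolic} if $\varphi$ sends
its meridian to a non-trivial translation.

\begin{lemma}\label{lem:parabolic}
Let $K$ have characteristic zero, and let $T$ be a connected component of the
union of the parabolic curves. Then no curve meeting $T$ has its meridian sent to
a dilation. If $T$ is a tree of spheres, its intersection matrix is singular.
\end{lemma}

\begin{proof}
The first claim is \ref{A1}. It implies that $\varphi$ kills the meridians of
the curves that meet $T$ but are not contained in it. For $C\subset T$, let
$\varphi(x_C)$ be the translation by $v_C\neq0$. Then \eqref{eq:mumford} gives
$\sum_{C'\subset T}(C\cdot C')\,v_{C'}=0$ for every $C\subset T$.
\end{proof}

Let $P$ be a singular point of $\oH$. The \emph{tree of $P$} is the dual graph
of the minimal normal crossing resolution of the germ; its vertices are the
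exceptional curves and the branches. The weight of a vertex is $w_C=w(x_C)$. It
equals the multiplicity of $C$ in the total transform of $\alpha A-\beta B$. By
\eqref{eq:mumford},
\begin{equation}\label{eq:balance}
\sum_{C'}(C\cdot C')\,w_{C'}=0\qquad\text{for every exceptional curve }C .
\end{equation}

\begin{lemma}\label{lem:tree}
In the tree of a singular point, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{t1} If $w_C=0$, then $\rho(x_C)=1$.
\item\label{t2} Along a path of vertices of non-zero weight, the dilations
$\rho(x_C)$ have the same fixed point.
\item\label{t3} Each vertex of positive weight is joined to a branch of $A$
through vertices of positive weight. The same holds for negative weights and $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curves $A$ and $B$ are not parabolic for $\rho$, and the exceptional curves
span a negative definite lattice. So \ref{t1} follows from
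Lemma~\ref{lem:parabolic}. Part \ref{t2} holds because adjacent meridians
commute. For \ref{t3}, let $T$ be a maximal connected set of positive vertices,
and suppose that it contains no branch. By \eqref{eq:balance}, the divisor
$D_T=\sum_{C\in T}w_CC$ satisfies $D_T\cdot C\ge0$ for all $C\in T$. Then
$D_T^2\ge0$, which is impossible. The negative case is symmetric.
\end{proof}

\subsection{Resonant points}
A point $P\in\oH$ is \emph{resonant} if $\rho$ is non-abelian on the local
fundamental group of $U$ at $P$. We write $\mu_A,\mu_B$ for the multiplicities of
$A,B$ at $P$.

\begin{lemma}\label{lem:resonant}
Let $P$ be a resonant point.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item\label{r1} $P\in A\cap B$.
\item\label{r2} If $\mu_B=1$, then $A$ has at least two branches at $P$.
\item\label{r3} If $\alpha=\beta=1$, then $\mu_A,\mu_B\ge2$.
\item\label{r4} Suppose that $\alpha=1$, $\beta\ge3$ and $(\mu_A,\mu_B)=(2,1)$.
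Then $A$ has two smooth branches at $P$. They meet $B$ with the same multiplicity
$j$, and each other with multiplicity $c=\beta j/2$. The exceptional curves form
a chain $E_1,\dots,E_c$, in which $E_i$ has weight $2i-\beta\min(i,j)$. The
branch of $B$ meets $E_j$, and both branches of $A$ meet $E_c$.
\end{enumerate}
\end{lemma}

In case \ref{r4} we say that $P$ has \emph{type $j$}.

\begin{proof}
By Lemma~\ref{lem:tree}\ref{t1}, the dilations attached to the vertices of
non-zero weight do not all have the same fixed point. At a point on only one
component, all weights are non-zero. So \ref{r1} follows from
Lemma~\ref{lem:tree}\ref{t2}.

\ref{r2} By Lemma~\ref{lem:tree}\ref{t3}, the negative vertices form a connected
subtree, so their dilations share a fixed point $o$. Let $S$ be a vertex of
weight zero with a positive neighbor. By \eqref{eq:balance} it also has a
negative neighbor, and only one, since the graph is a tree. If $S$ has just one
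positive neighbor, then by \eqref{eq:mumford} the dilations of these two
neighbors are mutually inverse, and both fix $o$.

Each maximal connected set of positive vertices is adjacent to a negative vertex
or to such an $S$. As $P$ is resonant, some $S$ must therefore have at least two
positive neighbors. By Lemma~\ref{lem:tree}\ref{t3}, this $S$ separates two
branches of $A$ from each other and from the branch of $B$.

\ref{r3} Suppose that $\mu_B=1$. The total transform of a smooth germ always has
normal crossings, so every center of the minimal resolution lies on the strict
transform of $A$. By induction, all exceptional curves have non-negative weight.
Then the negative neighbor of $S$ has weight $-1$, while $S$ has two positive
neighbors. This contradicts \eqref{eq:balance}. The case $\mu_A=1$ is symmetric.

\ref{r4} By \ref{r2} the germ consists of three smooth branches. Choose two of
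them with the largest intersection number $c$; both meet the third with the same
multiplicity $j\le c$. The resolution is a chain $E_1,\dots,E_c$, with the chosen
pair meeting $E_c$ and the third branch meeting $E_j$. Only $E_c$ separates the
three branches pairwise, so $S=E_c$. If $B$ belonged to the chosen pair, $E_c$
would have weight $c+j-\beta c<0$. Hence the pair consists of the branches of
$A$. The formula for the weights follows, and $w_{E_c}=0$ gives $2c=\beta j$.
\end{proof}

Away from resonant points, fixed points can be continued along the curve.

\begin{lemma}\label{lem:glue}
Let $D$ be the total transform of $\oH$ in a blow-up over $Z$, and let $D_0$ be a
connected union of components of $D$ of non-zero weight. Suppose that each
singular point of $D$ on $D_0$ is either a normal crossing or a non-resonant
point of $\oH$ that has not been blown up. Then $D_0$ has a connected
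neighborhood $W$ such that $\rho$ is abelian on $\pi_1(W\setminus D)$.
\end{lemma}

\begin{proof}
Consider the flat bundle of affine lines over $U$ defined by $\rho$. At each
point of $D_0$, the image of the local group is abelian and contains a dilation.
So, near that point and off $D$, the bundle has exactly one flat section. By
uniqueness these germs of sections fit together along $D_0$. They give a flat
section over $W\setminus D$ for a small neighborhood $W$, and hence a fixed point
of $\rho(\pi_1(W\setminus D))$.
\end{proof}

\section{Two global constraints}\label{sec:global}

We show that $d_B$ divides $d_A$, and then that $\oH$ has a resonant point.

\subsection{The degrees of the components}

\begin{proposition}\label{prop:divides}
We have $\alpha=1$, that is, $d_A=\beta d_B$.
\end{proposition}

\begin{proof}
Suppose that $\alpha>1$. As $d_B\le d_A$ and $d_A+d_B\le8$, we must have
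$\alpha=d_B=n$ with $n\in\{2,3\}$. Put $p=p_n$.

Let $X$ be the minimal normal crossing resolution of $\oH$, with total transform
$D$. Write the total transform of $\alpha A-\beta B$ as $D_+-D_-$, with $D_\pm$
effective and without common components. It is null-homologous, so
\[
D_+^2=D_+\cdot D_-\ge0 .
\]
The support of $D_+$ is connected by Lemma~\ref{lem:tree}\ref{t3}. Let $W$ be a
neighborhood of it given by Lemma~\ref{lem:glue}.

We claim that $w\equiv0\pmod n$ on $\pi_1(W\setminus D)$. Otherwise the
translation $\rho_p(x_A)$ commutes with a dilation, and is trivial by \ref{A1}.
Then $\rho_p$ factors through $\pi_1(\CP^2\setminus B)$, which is cyclic by
\ref{J4}. This contradicts Lemma~\ref{lem:primes}\ref{p1}.

Let $Y^\circ\to U$ be the cyclic covering defined by $w\bmod n$, and $Y\to X$ the
branched covering that completes it. The space $Y$ has only quotient
singularities, so it satisfies Poincar\'e duality over $\Q$. Since $n$ divides
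$w(x_A)$, it maps onto the $n$-fold cyclic covering $Y_B$ of $\CP^2$ branched
along $B$. This map only contracts negative definite configurations of curves
lying over $Z$. By \ref{J4}, $Y_B$ is homeomorphic, with its orientation, to a
smooth quadric or to a cubic surface with at most one singular point, of type
$A_2$ or $D_4$. Hence $b_+(Y)=1$. The pullback of $h$ has positive square and is
invariant under the deck group. So the orthogonal complement of the invariant
classes in $H_2(Y;\Q)$ is negative definite.

By the claim, $Y\to X$ is trivial over $W$, so $D_+$ has $n$ disjoint lifts. The
difference $\eta$ of two of them is orthogonal to the invariant classes, and
$\eta^2=2D_+^2\ge0$. Hence $\eta=0$ in $H_2(Y;\Q)$. Consider the equivariant
exact sequence
\[
H^1(Y^\circ;\Q)\cong H_3(Y,Y\setminus Y^\circ;\Q)\longrightarrow
H_2(Y\setminus Y^\circ;\Q)\longrightarrow H_2(Y;\Q).
\]
In the middle group $\eta$ is not invariant, so the deck group acts
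non-trivially on $H^1(Y^\circ;\Q)$. But
$H^1(Y^\circ;\C)=\bigoplus_{\zeta^n=1}H^1(\pi;\C_{\zeta^w})$, and by
Lemma~\ref{lem:primes}\ref{p2} only $\zeta=1$ contributes.
\end{proof}

\subsection{Existence of a resonant point}\label{subsec:smoothing}
Suppose that a homomorphism defined on $\pi$ takes the same value on all local
meridians at a singular point. On the local group it then factors through the
total linking number. If we replace the germ by its Milnor fiber, the curve
remains symplectic, and the homomorphism extends from outside the Milnor ball to
the new complement, with the same image.

At a non-resonant point, all local meridians have the same fixed point under
$\rho$. Since $\alpha=1$, those of $A$ are sent to a single dilation $g$ with
linear part $\tau$, and those of $B$ to $g^{-\beta}$.

\begin{proposition}\label{prop:exists}
The curve $\oH$ has a resonant point.
\end{proposition}

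\begin{proof}
Let $p$ be a prime factor of $(k+1)^{\beta+1}-k^{\beta+1}$. Then $p\nmid k(k+1)$,
and $g^{-\beta}=g$ for every $g\in\Aff(\F_p)$ with linear part $\tau$. If no
point were resonant, we could therefore smooth all singular points and keep the
non-abelian homomorphism $\rho_p$. This contradicts \ref{J4}.
\end{proof}

\section{Lines through a resonant point}\label{sec:lines}

We now project from a resonant point and compare the monodromy of the projection
in characteristic zero with its reduction modulo $p$.

\subsection{The monodromy obstruction}
Let $P$ be resonant, and let $X$ be the blow-up of $\CP^2$ at $P$. Let $E$ be the
exceptional curve and $A',B'$ the strict transforms. By \ref{J1} and
Lemma~\ref{lem:pencil}, the $J$-lines through $P$ fiber $X$ over $S^2$, with
finitely many special fibers. A generic fiber meets
\begin{itemize}
\item $A'$ in $d_A-\mu_A$ points, of weight $1$;
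\item $B'$ in $d_B-\mu_B$ points, of weight $-\beta$;
\item $E$ in one point, of weight $w_E=\mu_A-\beta\mu_B$.
\end{itemize}
Lemma~\ref{lem:resonant} gives $d_A\ge2$, so $d_A-\mu_A\ge1$. If $d_B=1$, then
$B'$ is a special fiber.

Let $n\in\{2,4\}$ and $p=p_n$. We call the pair $(P,n)$ \emph{admissible} if
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $d_B=1$ or $n\nmid\beta$, and
\item $n\nmid w_E$ or $\rho_p(x_E)=1$.
\end{enumerate}
By Lemma~\ref{lem:tree}\ref{t1}, the second condition holds when $w_E=0$.

For an admissible pair, remove from $X$ the curves $A'$ and $B'$, the special
fibers, and also $E$ if $n\nmid w_E$. Call the result $U^+$. It is a bundle over
a punctured sphere, whose fundamental group $\Phi$ is free. Its fiber $F^+$ is a
sphere with punctures whose weights are not divisible by $n$.

Let $\zeta$ be the root of unity of order $n$ in the ring $\Z_p$ of $p$-adic
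integers that reduces to $\tau$. Both $\rho_p$ and $\chi=\zeta^w$ are defined on
$\pi_1(U^+)$, and $\Phi$ acts on
\[
V=H^1\bigl(F^+;(\Z_p)_\chi\bigr).
\]
The surface $F^+$ has the homotopy type of a graph, and $\chi$ is non-trivial on
it modulo $p$. Hence $V$ is a free $\Z_p$-module and
$V/pV=H^1(F^+;(\F_p)_\chi)$.

\begin{proposition}\label{prop:monodromy}
Let $(P,n)$ be admissible. Then $\Phi$ fixes a non-zero vector of $V/pV$, but no
non-zero vector of $V$. In particular, the image of $\Phi$ in $\GL(V)$ is not a
finite group of order prime to $p$.
\end{proposition}

\begin{proof}
The group $\pi_1(F^+)$ is normal in $\pi_1(U^+)$, and its image under $\rho_p$
contains a dilation. By \ref{A2} this image is non-abelian. So $\rho_p$ defines a
non-zero $\Phi$-invariant class in $V/pV$.

Suppose that $V^\Phi\ne0$. Since $H^0(F^+;(\Q_p)_\chi)=0$, restriction is an
isomorphism from $H^1(U^+;(\Q_p)_\chi)$ onto $(V\otimes\Q_p)^\Phi$. So there is a
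homomorphism $\varphi\colon\pi_1(U^+)\to\Aff(\Q_p)$ with linear part $\chi$ and
no fixed point.

Using \ref{J3}, resolve the union of $A'$, $B'$, $E$ and the special fibers. No
horizontal component is parabolic for $\varphi$: its meridian is sent to a
dilation, unless the component is $E$ and its meridian is trivial in $U^+$. So a
connected component $T$ of the union of the parabolic curves lies in the total
transform of a special fiber. This total transform is a tree of spheres, whose
proper subconfigurations are negative definite by Zariski's lemma. By
Lemma~\ref{lem:parabolic}, $T$ is the whole fiber. But then $T$ meets the strict
transform of $A$, contrary to the same lemma. Hence no curve is parabolic.

The meridian of a special fiber other than $B'$ has weight zero, so $\varphi$
kills it. Thus $\varphi$ induces a homomorphism $\pi\to\Aff(\Q_p)$ with the same
image. This contradicts Lemma~\ref{lem:primes}\ref{p2}, so $V^\Phi=0$.

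Finally, if the image of $\Phi$ were finite of order prime to $p$, averaging
would lift invariant vectors from $V/pV$ to $V$.
\end{proof}

\subsection{Characters of order four}

\begin{corollary}\label{cor:four}
Let $(P,4)$ be admissible. Reduce the weights on a generic fiber modulo $4$ to
numbers in $\{0,1,2,3\}$. Then the sum of these numbers is not $4$.
\end{corollary}

\begin{proof}
Suppose that the sum is $4$. Then $F^+$ has at most four punctures. So
$V_0=H^1(F^+;\Z[i]_{i^w})/\text{torsion}$ has rank at most $2$ over $\Z[i]$. We
have $V=V_0\otimes_{\Z[i]}\Z_p$, where $i\mapsto\zeta$.

Consider a rank one local system on a punctured sphere, with monodromies
$e^{2\pi i\epsilon_s}$, $0<\epsilon_s<1$. By \cite[Cor.~2.21]{DM}, the Hermitian
intersection form on its first cohomology has signature
$\bigl(\sum\epsilon_s-1,\ \sum(1-\epsilon_s)-1\bigr)$. In our case
$\sum\epsilon_s=1$, so the form is definite. It is preserved by $\Phi$, which
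therefore acts on the lattice $V_0$ through a finite group. For a prime
$q\ge5$, a primitive $q$-th root of unity has degree $q-1>2$ over $\Q(i)$. So the
order of this group has no prime factors other than $2$ and $3$. As $p_4\ge5$,
this contradicts Proposition~\ref{prop:monodromy}.
\end{proof}

\subsection{Two quartics}
An element of $\PSL_2(\Z)$ is \emph{positive parabolic} if it is conjugate to a
positive power of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$.
We need the following familiar fact.

\begin{lemma}\label{lem:index}
If $\gamma_1,\dots,\gamma_r\in\PSL_2(\Z)$, $r\ge1$, are positive parabolic and
$\gamma_1\cdots\gamma_r=1$, then they generate a subgroup of finite index.
\end{lemma}

\begin{proof}
The quotient of the upper half-plane by this subgroup is a surface of finite
type. If the index is infinite, the surface has an end that is not a cusp. The
positively oriented loops around the cusps are then linearly independent in
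rational homology. Each $\gamma_i$ represents a positive multiple of one of these
loops, so the product cannot be trivial.
\end{proof}

\begin{proposition}\label{prop:quartics}
If $d_A=d_B=4$, then no resonant point has $(\mu_A,\mu_B)$ equal to $(2,2)$,
$(3,2)$ or $(2,3)$.
\end{proposition}

\begin{proof}
Let $P$ be such a point. Then $\beta=1$ and $w_E\in\{0,1,-1\}$, so $(P,2)$ is
admissible. In each case $F^+$ has four punctures, of weights $1,1,-1,-1$. By
Lemma~\ref{lem:tree}\ref{t1}, $\rho$ itself is defined on $\pi_1(U^+)$.

The double covering of the fiber branched at the four punctures is a torus, and
$V$ is its first cohomology over $\Z_p$. The action on this torus maps the mapping
class group of $F^+$ onto $\PSL_2(\Z)$, with kernel of order $4$
\cite[Prop.~2.7]{FM}. An element of $\Phi$ acts on $V$ through one of the two
lifts to $\SL_2(\Z)$ of its image in $\PSL_2(\Z)$.

\emph{Step 1: the local monodromies.} Let $\ell$ be a special fiber, and $C$ the
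curve traced out by the four punctures. The monodromy around $\ell$ is a product
of local braids, supported in disjoint disks around the points of $C\cap\ell$.
At such a point, the germ of $C\cup\ell$ is topologically analytic by \ref{J3}.
This germ determines the local braid up to conjugacy. Indeed, the fiber group is
the kernel of the linking number with $\ell$ in the local group, and a meridian
of $\ell$ acts on it, with its peripheral structure, by the braid.

Hence the monodromy around $\ell$ is that of a holomorphic family of four-point
sets over a punctured disk, with meromorphic $j$-invariant. Its image
$\gamma_\ell\in\PSL_2(\Z)$ is positive parabolic if the $j$-invariant has a pole,
and of finite order otherwise \cite{Kodaira}.

An element of order $3$ permutes cyclically the three ways of pairing the
punctures. As the monodromy preserves weights, $\gamma_\ell$ does not have order
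$3$. The lifts of an element of order $2$ have square $-1$, and fix no non-zero
vector of $V/pV$. By Proposition~\ref{prop:monodromy}, $\gamma_\ell$ does not
have order $2$. So each $\gamma_\ell$ is trivial or positive parabolic.

\emph{Step 2: the global monodromy.} If all $\gamma_\ell$ were trivial, $\Phi$
would act on $V$ through $\{\pm1\}$, contrary to
Proposition~\ref{prop:monodromy}. The base is a sphere, so the product of the
$\gamma_\ell$ along a geometric basis of loops is $1$. By Lemma~\ref{lem:index},
the image of $\Phi$ in the mapping class group of $F^+$ has finite index. Hence
every Dehn twist has a non-zero power that preserves $\rho|_{\pi_1(F^+)}$ up to
conjugation in $\Aff(\Q)$.

\emph{Step 3: the contradiction.} Let $y_1,\dots,y_4\in\Aff(\Q)$ be the images of
a geometric system of generators of $\pi_1(F^+)$, with product $1$ and weights
$1,-1,1,-1$. Suppose that the translation $y=y_1y_2$ is non-trivial. For some
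$r\ne0$, the $r$-th power of the twist around the first two punctures shows that
\[
(y^ry_1y^{-r},\ y^ry_2y^{-r},\ y_3,\ y_4)\quad\text{is conjugate to}\quad
(y_1,y_2,y_3,y_4).
\]
The conjugating element commutes with the dilation $y_3$ and with the translation
$y_3y_4=y^{-1}$, so it is trivial. Then $y^r$ commutes with $y_1$, contrary to
\ref{A1}. Hence $y_1y_2=1$, and in the same way $y_2y_3=1$. So
$\rho(\pi_1(F^+))$ is cyclic, and $\rho$ is abelian by \ref{A2}. This is absurd.
\end{proof}

\section{Pencils of conics and a double covering}\label{sec:conics}

In degree $8$, the projection from a triple point has six punctures on a fiber,
and Section~\ref{sec:lines} does not apply. We treat these curves with conics,
except for one configuration, for which we use a double covering.

\subsection{A septic and a line}

\begin{lemma}\label{lem:conic}
Let $X$, $D$, $f$ and $F_0$ be as in Lemma~\ref{lem:pencil}, and suppose that the
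strict transform $A'$ satisfies $f\cdot A'>0$. Then the support of $F_0$ does not
satisfy the hypotheses of Lemma~\ref{lem:glue}.
\end{lemma}

\begin{proof}
Otherwise the neighborhood $W$ given by that lemma contains a generic fiber $F$.
The group $\rho(\pi_1(F\setminus D))$ is then abelian and normal in $\rho(\pi)$.
It contains a dilation because $F$ meets $A'$. By \ref{A2}, $\rho$ would be
abelian.
\end{proof}

\begin{proposition}\label{prop:septic}
If $(d_A,d_B)=(7,1)$, then some resonant point has $\mu_A\ge3$.
\end{proposition}

\begin{proof}
Suppose not. Here $\beta=7$. By Lemma~\ref{lem:resonant}, each resonant point has
even type $j$, and it contributes $2j$ to $A\cdot B=7$. By
Proposition~\ref{prop:exists} there is therefore exactly one, and it has $j=2$
and $c=7$. Perform the first four blow-ups of its resolution. The strict
transform $B'$ has class $h-e_1-e_2$, and $E_i$ has class $e_i-e_{i+1}$ for
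$i\le3$. So the connected curve
\[
F_0=2B'+E_1+2E_2+E_3
\]
has class $f=2h-e_1-e_2-e_3-e_4$, and $f$ is orthogonal to its components. These
have weights $-7,-5,-10,-8$. Along $F_0$ the total transform has normal
crossings, except possibly at non-resonant points of $A\cap B$. Since
$f\cdot A'=14-8>0$, this contradicts Lemma~\ref{lem:conic}.
\end{proof}

\subsection{A sextic and a conic}

\begin{proposition}\label{prop:sextic}
If $(d_A,d_B)=(6,2)$, then some resonant point has $\mu_A\ge3$.
\end{proposition}

\begin{proof}
Suppose not. Here $\beta=3$ and $B$ is a smooth sphere. Each resonant point has
even type $j$, with $c=3j/2$, and contributes $2j$ to $A\cdot B=12$. By
Proposition~\ref{prop:exists}, the sum $\sum j$ over the resonant points is $2$,
$4$ or $6$.

\emph{Case 1: $\sum j\le4$.} Over each resonant point, blow up $j$ times along
$B$. If $\sum j=2$, blow up twice more along $B$ over the same point. The strict
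transform $F_0=B'$ has class $f=2h-e_1-e_2-e_3-e_4$ and weight $-3$. Along $B'$
the total transform has normal crossings, except possibly at non-resonant points
of $A\cap B$. Since $f\cdot A'=12-2\sum j>0$, this contradicts
Lemma~\ref{lem:conic}.

\emph{Case 2: $\sum j=6$.} Now all points of $A\cap B$ are resonant. The other
singular points lie on $A$ alone and are not resonant. Smooth them as in
\S\ref{subsec:smoothing}, keeping $\rho$, and hence also $w$. Let $X$ be obtained
by resolving the resonant points. This takes $\sum c=9$ blow-ups, each at a
double point of the sextic. So $X$ has Euler characteristic $12$, and the strict
transform $A'$ is a smooth symplectic surface of class
$6h-2(e_1+\dots+e_9)=-2K_X$. Since $K_X^2=0$, adjunction shows that $A'$ has
Euler characteristic $0$.

By Lemma~\ref{lem:resonant}\ref{r4}, the exceptional curves of odd weight over a
point of type $j$ are $E_1,E_3,\dots,E_{j-1}$. There are three of these in all,
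each of square $-2$. The sphere $B'$ also has odd weight, and its square is
$4-6=-2$. These four spheres are disjoint from each other and from $A'$.

Thus $w\bmod2$ defines a double covering $q\colon Y\to X$, branched along $A'$
and the four spheres, and $Y$ has Euler characteristic $24-8=16$. By \ref{J5},
$Y$ is symplectic, the four spheres lift to disjoint symplectic $(-1)$-spheres
$S_1,\dots,S_4$, and
\[
2K_Y=q^*(2K_X+A')+2(S_1+\dots+S_4)=2(S_1+\dots+S_4).
\]
Blowing down the $S_i$ gives a symplectic manifold $Y_0$ with torsion canonical
class and Euler characteristic $12$.

Put $p=p_2$. On the elements of even weight, $\rho_p$ is a surjection onto the
group $\F_p$ of translations. We claim that this surjection descends to
$\pi_1(Y)$. A meridian of odd weight is sent to an involution, so its square is
killed. A meridian of weight zero is killed by Lemma~\ref{lem:tree}\ref{t1}.
Every other curve of even weight is exceptional and has negative weight. By
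Lemma~\ref{lem:tree}\ref{t2} and \ref{t3}, the image of its meridian commutes
with the dilation $\rho_p(x_B)$, so it is trivial by \ref{A1}. This proves the
claim.

Hence $Y_0$ has a connected unbranched covering of degree $p\ge3$. This covering
is symplectic, with torsion canonical class and Euler characteristic
$12p\ge36$. That contradicts \ref{J6}.
\end{proof}

\section{The minimal degree}\label{sec:proof}

It remains to check that the obstructions cover all cases.

\subsection{Proof of Theorem~\ref{thm:lower}}
We keep the assumptions of Section~\ref{sec:affine}. By
Proposition~\ref{prop:exists}, we can choose a resonant point $P$ with $\mu_A$ as
large as possible. By Proposition~\ref{prop:divides}, the pair $(d_A,d_B)$ is one
of
\[
(d,1)\ \text{with}\ d\le7,\qquad(2,2),\quad(4,2),\quad(6,2),\quad(3,3),\quad(4,4).
\]
If $d_B\le2$, then $\mu_B=1$, and $2\le\mu_A\le d_A-1$ by
Lemma~\ref{lem:resonant}\ref{r2} and \ref{J1}. This rules out $(2,2)$, and
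$(d,1)$ with $d\le2$. Propositions~\ref{prop:septic} and~\ref{prop:sextic} give
$\mu_A\ge3$ for $(7,1)$ and $(6,2)$. If $d_A=d_B\ge3$, then
$2\le\mu_A,\mu_B\le d_A-1$ by Lemma~\ref{lem:resonant}\ref{r3} and \ref{J1}. For
$(4,4)$, Proposition~\ref{prop:quartics} leaves only $\mu_A=\mu_B=3$. So we are
in one of the cases of Table~\ref{tab:cases}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|l|c}
$(d_A,d_B)$ & $\beta$ & $(\mu_A,\mu_B)$ & weights on $A'\cup B'$ & $w_E$\\ \hline
$(d,1)$ & $d$ & $(d-r,1)$, $1\le r\le4$ & $1,\dots,1$ ($r$ times) & $-r$\\
$(4,2)$ & $2$ & $(2,1)$ & $1,1,-2$ & $0$\\
$(4,2)$ & $2$ & $(3,1)$ & $1,-2$ & $1$\\
$(6,2)$ & $3$ & $(3,1)$ & $1,1,1,-3$ & $0$\\
$(6,2)$ & $3$ & $(4,1)$ & $1,1,-3$ & $1$\\
$(6,2)$ & $3$ & $(5,1)$ & $1,-3$ & $2$\\
$(3,3)$ & $1$ & $(2,2)$ & $1,-1$ & $0$\\
$(4,4)$ & $1$ & $(3,3)$ & $1,-1$ & $0$
\end{tabular}
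\medskip
\caption{The weights on a generic line through $P$.}\label{tab:cases}
\end{table}

In each case $(P,4)$ is admissible. The only one that needs an argument is the
first row with $r=4$. There $d\in\{6,7\}$, because $\mu_A\ge2$, so
$\rho_{p_4}(x_B)$ is a dilation. Since $w_E=-4$ is negative,
Lemma~\ref{lem:tree}\ref{t2} and \ref{t3} show that the translation
$\rho_{p_4}(x_E)$ commutes with it. Hence $\rho_{p_4}(x_E)=1$ by \ref{A1}.

In every row, the residues modulo $4$ of the weights, including $w_E$, add up to
$4$. This contradicts Corollary~\ref{cor:four}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Degree $9$ is attained by Theorem~\ref{thm:explicit}. Conversely, let $\oH$ have
degree $m$ and $G=\pi_1(\C^2\setminus H)\cong\BS(k,k+1)\times\Z$. Then
$G/G''\cong M_k\times\Z$, and $M_k$ has trivial center. By
Theorem~\ref{thm:zvk}\ref{z1}, the image of $l_m$ in $G/G''$ is a non-trivial
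element of the factor $\Z$. So $\pi=G/\la l_m\ra$ satisfies
$\pi/\pi''\cong M_k\times\Z/\nu$ for some $\nu\ge1$, and Theorem~\ref{thm:lower}
gives $m\ge9$.\qed

\section{Questions}\label{sec:questions}

Two related problems are not settled by the arguments above.

\begin{question}
By Remark~\ref{rem:3d}, the group $\BS(k,k+1)\times\Z$ occurs in the degrees
$9,12,15,\dots$. Does it occur in every degree $m\ge9$, and in particular in
degrees $10$ and $11$?
\end{question}

\begin{question}
Theorem~\ref{thm:lower} depends on the metabelian quotient, and so says nothing
about non-Hopfian groups in general. Is there a Hurwitz curve of degree at most
$8$ whose complement has a non-Hopfian fundamental group?
\end{question}

\end{document}
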